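# Surfaces with $p_g=q=1$ birational to a quotient of a product of curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carnovale and Polizzi classified the surfaces $(C\times F)/G$ with $p_g=q=1$ for which $G$ acts freely. We remove the freeness assumption. We complete the classification for all actions with isolated fixed points, and hence for all isotrivially fibred surfaces of general type with $p_g=q=1$. For arbitrary actions we complete it when the Albanese fibre has genus at least $3$, and we prove that only finitely many families remain in genus $2$.

## 1. Introduction

Surfaces of general type with $p_g=q=1$ are fibred over an elliptic curve by their Albanese map, and we write $g_{\rm alb}$ for the genus of the fibre. Many known examples are minimal resolutions $S$ of quotients $(C\times F)/G$, with $G$ finite. The action is *mixed* if some element exchanges the factors, and *unmixed* otherwise. The subgroup preserving the factors is denoted by $G^\circ$.

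Free actions were classified by Carnovale and Polizzi [CP09]. Their theorem has since been extended to three larger classes:

- unmixed actions for which $S$ is minimal, by Polizzi [Pol09] and Mistretta–Polizzi [MP10];
- mixed actions with isolated fixed points, by Frapporti–Pignatelli [FP15, Theorem B];
- mixed actions for which $G^\circ$ acts freely and $K_S^2>0$, by Cancian–Frapporti [CF18, Theorem B].

Two gaps remain. The first is the non-minimal unmixed case. It is left open in [MP10], where two examples are given, for lack of a lower bound on $K_S^2$. The second is the general mixed action with curves of fixed points.

We treat both by character theory, without a computer. In the unmixed case, $p_g$ is the sum of the ages of the local monodromies of the Albanese fibration. In the mixed case, the condition $p_g=1$ singles out one or two irreducible characters of $G^\circ$. A fixed point identity then bounds their values so strongly that the group can be recovered.

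**Main Theorem.** *Let $S$ be the minimal resolution of $(C\times F)/G$, with $G^\circ$ acting faithfully on both factors. Assume that $S$ is of general type with $p_g=q=1$, and let $\widehat S$ be its minimal model.*

**(A)** *If the action is unmixed and $S$ is not minimal, the occurrences are precisely those in Table 1.*

**(B)** *If the action is mixed, is not in the lists of* [FP15] *and* [CF18], *and $g_{\rm alb}\ge3$, the occurrences are precisely those in Table 2.*

**(C)** *The mixed actions with $g_{\rm alb}=2$ form finitely many families.*

Here $\mathbf n$ lists the branching orders of $C$ over the elliptic curve $C/G^\circ$.

**Table 1.**

| $g_{\rm alb}$ | $F$ | $g(C)$ | $G$ | $\mathbf n$ | $K_S^2$ | $K_{\widehat S}^2$ |
|---|---|---|---|---|---|---|
| 2 | $y^2=x^6+1$ | 17 | $G(24,8)$ | $(2,6)$ | $0$ | 3 |
| 2 | $y^2=x^6+1$ | 21 | $G(24,8)$ | $(6^2)$ | $-4$ | 2 |
| 2 | $y^2=x^5-x$ | 15 | $SD_{16}$ | $(8^2)$ | $-4$ | 2 |
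| 2 | $y^2=x^5-x$ | 34 | $\mathrm{GL}_2(\mathbb F_3)$ | $(2,8)$ | $0$ | 3 |
| 2 | $y^2=x^5-x$ | 43 | $\mathrm{GL}_2(\mathbb F_3)$ | $(8^2)$ | $-4$ | 2 |
| 3 | Fermat quartic | 19 | $\mathbb Z_4^2\rtimes\mathbb Z_3$ | $(4)$ | $2$ | 3 |
| 3 | Klein quartic | 10 | $\mathbb Z_7\rtimes\mathbb Z_3$ | $(7)$ | $1$ | 3 |
| 3 | Klein quartic | 73 | $\mathrm{PSL}_2(\mathbb F_7)$ | $(7)$ | $1$ | 3 |

**Table 2.** The semidirect products are specified in Section 5. The last three columns are used in §5.6.

| | $g_{\rm alb}$ | $g(C)$ | $\mathbf n$ | $G^\circ$ | $G$ | $d$ | $\theta(1)$ | degrees |
|---|---|---|---|---|---|---|---|---|
| 1 | 3 | 7 | $(2^3)$ | $\mathbb Z_2^3$ | $D_4\times\mathbb Z_2$ | 1 | 4 | $1^3,[1,1]$ |
| 2 | 3 | 7 | $(4^2)$ | $\mathbb Z_4\times\mathbb Z_2$ | $\mathbb Z_2^2\rtimes\mathbb Z_4$ | 1 | 4 | $1^3,[1,1]$ |
| 3 | 3 | 7 | $(2^3)$ | $D_4$ | $D_8$ | 1 | 4 | $1,[2]$ |
| 4 | 3 | 7 | $(4^2)$ | $Q_8$ | $SD_{16}$ | 1 | 4 | $1,[2]$ |
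| 5 | 3 | 7 | $(2^2)$ | $A_4$ | $G^\circ\times\mathbb Z_2$ | 1 | 4 | $[3]$ |
| 6 | 3 | 9 | $(3^2)$ | $A_4$ | $S_4$ | 1 | 6 | $1^2,[3]$ |
| 7 | 3 | 13 | $(2^2)$ | $S_4$ | $G^\circ\times\mathbb Z_2$ | 1 | 10 | $1,2,3,[3]$ |
| 8 | 4 | 10 | $(2^2)$ | $\mathbb Z_3^2\rtimes\mathbb Z_2$ | $S_3\times S_3$ | 1 | 6 | $1,2^2,[2,2]$ |
| 9 | 7 | 15 | $(2)$ | $\mathbb Z_2^3\rtimes\mathbb Z_7$ | $G^\circ\times\mathbb Z_2$ | 1 | 8 | $[7]$ |
| 10 | 4 | 19 | $(2)$ | $\mathbb Z_3^2\rtimes Q_8$ | $\mathbb Z_3^2\rtimes SD_{16}$ | 2 | 12 | $2,[8]$ |
| 11 | 6 | 10 | $(2)$ | $A_4\times\mathbb Z_3$ | $G^\circ\times\mathbb Z_2$ | 1 | 4 | $3,[3,3]$ |
| 12 | 6 | 10 | $(2)$ | $\mathbb Z_2^2\rtimes\mathbb Z_9$ | $G^\circ\times\mathbb Z_2$ | 1 | 4 | $3,[3,3]$ |
| 13 | 3 | 13 | $(2)$ | $A_4\times\mathbb Z_4$ | $G^\circ\times\mathbb Z_2$ | 2 | 8 | $3^2,[3,3]$ |
| 14 | 3 | 13 | $(2)$ | $A_4\times\mathbb Z_2^2$ | $A_4\times D_4$ | 2 | 8 | $3^2,[3,3]$ |
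| 15 | 5 | 21 | $(2)$ | $\mathbb Z_2^4\rtimes\mathbb Z_5$ | $G^\circ\times\mathbb Z_2$ | 1 | 16 | $5^2,[5]$ |
| 16 | 3 | 25 | $(2)$ | $\mathbb Z_2^4\rtimes\mathbb Z_6$ | $G^\circ\times\mathbb Z_2$ | 2 | 20 | $3^2,6,[6]$ |
| 17 | 3 | 31 | $(2)$ | $S_5$ | $G^\circ\times\mathbb Z_2$ | 2 | 26 | $4^2,5^2,[6]$ |
| 18 | 4 | 10 | $(4)$ | $\mathrm{SL}_2(\mathbb F_3)$ | $G^\circ\circ\mathbb Z_4$ | 1 | 6 | $2,3,[2,2]$ |
| 19 | 3 | 10 | $(7)$ | $\mathbb Z_7\rtimes\mathbb Z_3$ | $\mathbb Z_7\rtimes\mathbb Z_6$ | 1 | 7 | $[3,\bar3]$ |
| 20 | 3 | 19 | $(4)$ | $\mathbb Z_4^2\rtimes\mathbb Z_3$ | $\mathbb Z_4^2\rtimes\mathbb Z_6$ | 1 | 16 | $3^3,[3,\bar3]$ |
| 21 | 5 | 21 | $(3)$ | $A_5$ | $G^\circ\times\mathbb Z_2$ | 1 | 16 | $3^2,4,[5]$ |
| 22 | 3 | 33 | $(3)$ | $\mathbb Z_4^2\rtimes S_3$ | $\mathbb Z_4^2\rtimes D_6$ | 2 | 28 | $2,3^6,[6]$ |
| 23 | 3 | 33 | $(3)$ | $\mathbb Z_2^4\rtimes S_3$ | $G^\circ\times\mathbb Z_2$ | 2 | 28 | $2,3^6,[6]$ |
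| 24 | 3 | 17 | $(3)$ | $A_4\rtimes\mathbb Z_4$ | $S_4\times\mathbb Z_4$ | 2 | 12 | $2^2,3^2,[3,3]$ |
| 25 | 3 | 17 | $(3)$ | $S_4\times\mathbb Z_2$ | $A_4\rtimes D_4$ | 2 | 12 | $2^2,3^2,[3,3]$ |

Every isotrivial fibration is birational to an unmixed quotient [Se96]. So (A) finishes the classification of isotrivially fibred surfaces of general type with $p_g=q=1$. Together with the earlier lists, the theorem also shows that, for arbitrary actions, the values of $g_{\rm alb}$ are exactly $2,\dots,7$. Rows 11 and 12 give minimal surfaces with $K^2=5$ and $g_{\rm alb}=6$. We know of no earlier surface with $p_g=q=1$ and this Albanese genus.

We do not enumerate the families in (C), nor do we count components of moduli spaces. In Table 2 we compute $K^2_{\widehat S}$ only for four rows.

Section 2 collects the tools, and Section 3 translates the problem into algebra. Sections 4 and 5 prove (A) and (B). Section 6 proves (C) and treats the four rows just mentioned.

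**Notations and conventions.** We work over $\mathbb C$. The dihedral group $D_n$ has order $2n$, and $SD_{16}$ is semidihedral of order $16$. The label $G(24,8)$ refers to the GAP library, and $\circ$ denotes a central product. We write $H'$ for the derived subgroup of $H$ and $\widehat K$ for the dual of an abelian group $K$. In lists, exponents denote repetitions.

## 2. Basic facts on quotients of a product

If $S$ is of general type, both curves have genus at least $2$. By [Ca00], it is no restriction to assume that $H:=G^\circ$ acts faithfully on both. The irregularity is $g(C/G)+g(F/G)$ in the unmixed case and $g(C/H)$ in the mixed case. So we may assume that $E:=C/H$ is elliptic and, in the unmixed case, that $F/G\cong\mathbb P^1$. We put $g:=g_{\rm alb}$.

By Riemann's existence theorem, the cover $C\to E$ is described by a *generating vector*. This consists of generators $\ell_1,\dots,\ell_s,h_1,h_2$ of $H$ with $\ell_1\cdots\ell_s[h_1,h_2]=1$. Here $\ell_j$ has order $n_j\geq2$ and acts by $e^{2\pi i/n_j}$ on the tangent line at a point over the $j$-th branch point. We set $\mathbf n=(n_1,\dots,n_s)$ and $\delta=\sum(1-1/n_j)$, so that $2g(C)-2=\delta|H|$.

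The *age* of a linear map with eigenvalues $e^{2\pi i\alpha_k}$, $0\le\alpha_k<1$, is $\sum\alpha_k$. For an irreducible character $\chi$ of $H$, afforded by $\rho_\chi$, let $m_\chi$ be its multiplicity in $H^0(K_C)$, and put
$$r_\chi=\sum_j\operatorname{rank}(\rho_\chi(\ell_j)-1).$$
The Chevalley–Weil formula, used for similar purposes in [FG16], gives $m_1=1$ and
$$m_\chi=\sum_j\operatorname{age}\rho_\chi(\ell_j),\qquad r_\chi=m_\chi+m_{\bar\chi}\qquad(\chi\ne1).\tag{1}$$

Let $N$ be the normal closure of the $\ell_j$. Then $H/N$ is abelian. Let $L$ be the group of linear characters of $H$, and let $A\subset L$ consist of those trivial on $N$. For $\chi\notin A$ we have $m_\chi\ge1$ and $r_\chi\ge2$, and multiplication by elements of $A$ preserves these numbers.

The character $\sum r_\chi\chi$ equals $\sum_j(\operatorname{Ind}_1^H1-\operatorname{Ind}_{\langle\ell_j\rangle}^H1)$. Therefore
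$$\sum_\chi r_\chi\chi(1)=2g(C)-2,\qquad \sum_\chi r_\chi\chi(h)=-|\mathrm{Fix}_C(h)|\quad(h\neq1).\tag{2}$$
In particular,
$$\sum_\chi\chi(1)\big(\delta\chi(1)-r_\chi\big)=0.\tag{3}$$

We use three known facts about a minimal surface with $p_g=q=1$ and $g\geq2$.

- **(S1)** $K^2\ge4-4/g$ [Xi87]. In particular the surface is of general type.
- **(S2)** If $K^2\le3$, then $g\le3$ [CC91].
- **(S3)** If the Albanese fibration is isotrivial and $K$ is ample, then $K^2=8$ or $K^2\le3$ [Pol10, Theorem B].

We also use the following facts about finite groups.

- **(G1)** If a subgroup $B\subset L$ fixes $\chi$ under multiplication, then the restriction of $\chi$ to the common kernel of $B$ is $e(\eta_1+\dots+\eta_k)$. Here the $\eta_i$ are distinct conjugate irreducible characters and $e^2k=|B|$. In particular $|B|$ divides $\chi(1)^2$ (Clifford theory).
- **(G2)** An invariant irreducible character $\eta$ of a normal subgroup with solvable quotient extends, provided the index is prime to $\eta(1)$ and to the order of $\det\eta$ [Is76, 6.28].
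- **(G3)** The finite primitive subgroups of $\mathrm{PGL}_3(\mathbb C)$ are $A_5$, $A_6$, $\mathrm{PSL}_2(\mathbb F_7)$, and $\mathbb Z_3^2\rtimes P$ with $P=\mathbb Z_4,Q_8,\mathrm{SL}_2(\mathbb F_3)$ [Bl17].
- **(G4)** An automorphism inverting more than $3/4$ of the elements of a finite group inverts all of them (G. A. Miller).

## 3. The case $p_g=q=1$. Algebraic data

### 3.1. Unmixed case

Put $V=H^0(K_F)$, and let $\operatorname{age}(\ell)$ be the age of $\ell^*$ on $V$. The Albanese map is $S\to E$, so $g=g(F)$. Since $H^0(K_S)=(H^0(K_C)\otimes V)^G$ and $V^G=0$, formula (1) gives
$$p_g(S)=\sum_j\operatorname{age}(\ell_j).\tag{4}$$

The fibre over the $j$-th branch point consists of $Y_j=F/\langle\ell_j\rangle$ with Hirzebruch–Jung strings attached [Se96]. All rational curves on $S$ lie in fibres. So $S$ is non-minimal exactly when some $Y_j$ is a $(-1)$-curve.

Suppose that $Y_j$ is rational and put $n=n_j$. Write $F$ as $y^n=\prod(x-x_i)^{b_i}$, with $0<b_i<n$, with $n\mid\sum b_i$, and with $\ell_j$ multiplying $y$ by $e^{2\pi i/n}$. The strings are given by the continued fractions of the $n/b_i$, and $Y_j^2=-\sum b_i/n$ [Pol10]. For $0<k<n$, the eigenvalue $e^{-2\pi ik/n}$ of $\ell_j^*$ has multiplicity
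$$-1+\sum_i\{kb_i/n\},\tag{5}$$
where braces denote fractional parts.

### 3.2. Mixed case

If $G\setminus H$ contains no involution, the fixed points are isolated and [FP15] applies. So we assume that there is such an involution $\tau$, and we let $\varphi$ be conjugation by $\tau$ on $H$. In suitable coordinates on $C\times C$,
$$h(p,p')=(hp,\varphi(h)p'),\qquad\tau(p,p')=(p',p).$$
Conversely, every generating vector for $H$ and every extension $G=H\rtimes\langle\tau\rangle$ define such an action.

Put $\chi^\dagger=\overline{\chi\circ\varphi}$. The representation $\rho_\chi\otimes(\rho_{\chi'}\circ\varphi)$ has nonzero invariants exactly when $\chi'=\chi^\dagger$, and they then form a line. If $\chi=\chi^\dagger$, set $\varepsilon_\chi=1$ when this line is symmetric and $\varepsilon_\chi=-1$ when it is skew. Otherwise set $\varepsilon_\chi=0$.

This is the twisted Frobenius–Schur indicator of [KM90]. Taking the trace of the flip on the invariants gives $\varepsilon_\chi=|H|^{-1}\sum_h\chi(h\varphi(h))$. By orthogonality,
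$$\theta(h):=\#\{u\in G\setminus H:\ u^2=h\}=\sum_\chi\varepsilon_\chi\chi(h).\tag{6}$$
Thus neither $\dagger$ nor $\varepsilon$ depends on the choice of $\tau$.

Call $\chi$ *essential* if $\chi\notin A\cup A^\dagger$. Every nonlinear character is essential. Call an essential $\chi$ *ordinary* if $\varepsilon_\chi=1$ and $r_\chi=2$, and *exceptional* otherwise.

**Proposition 3.1.** *We have $p_g(S)=1$ if and only if the exceptional characters are of one of the following two types.*

**(I)** *They are $\chi_0$ and $\bar\chi_0$, with $\varepsilon_{\chi_0}=1$ and $m_{\chi_0}=2$. Either $\chi_0$ is rational-valued and $r_{\chi_0}=4$, or it is not real and $r_{\chi_0}=3$.*

**(II)** *They are $\chi_1$ and $\chi_2=\chi_1^\dagger$, both with $r=2$. Either they are distinct, or they coincide and $\varepsilon_{\chi_1}=-1$.*

*Proof.* The involution $\tau$ acts on $H^0(K_C)^{\otimes2}$ as minus the flip. Hence
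$$p_g(S)=\sum_{\{\chi,\chi^\dagger\},\ \chi\ne\chi^\dagger}m_\chi m_{\chi^\dagger}+\sum_{\chi=\chi^\dagger}\tfrac12m_\chi(m_\chi-\varepsilon_\chi).$$
Characters that are not essential contribute $0$. An essential character contributes $0$ exactly when $\varepsilon_\chi=m_\chi=1$. A term equals $1$ exactly when $(\varepsilon,m)$ is $(1,2)$ or $(-1,1)$, or when it comes from a pair with both multiplicities equal to $1$. The statement now follows from (1), because being essential, $r$ and $\varepsilon$ are invariant under Galois conjugation. ∎

Set $\xi=\frac12(\chi_0+\bar\chi_0)$ in type I and $\xi=\chi_1+\chi_2$ in type II. Let $A_1$ be the subgroup of $A$ fixed by $\dagger$, and put $d=|A_1|$. The first formula below is a version of the descriptions of the Albanese map in [FP15], [CF18] and [Pig20]. The second is our main tool.

**Proposition 3.2.** *We have*
$$d(g-1)=g(C)-1-\theta(1).\tag{7}$$
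*If $p_g(S)=1$, the class function $\psi=\xi+\frac12\sum_{\lambda\in A^\dagger\setminus A}r_\lambda\lambda$ satisfies*
$$\psi(1)=dg,\qquad\psi(h)=\sum_{\lambda\in A_1}\lambda(h)-\tfrac12|\mathrm{Fix}_C(h)|-\theta(h)\quad(h\ne1).\tag{8}$$
*In this case $S$ is of general type if and only if $g\ge2$, and then $\psi$ is faithful, meaning that its constituents have trivial common kernel.*

*Proof.* The curve $E'=C/N$ is elliptic, and $H/N$ acts on it by translations. Consider the sum map $C\times C\to E'$. Its general fibre is a smooth $(N\times N)$-cover of $E'$. Each component surjects onto both factors, so it is preserved by every point stabilizer of either factor. These stabilizers generate $N\times N$, so the fibre is connected.

The element $h$ acts on the target by the class of $h\varphi(h)$, and $\tau$ acts trivially. These classes form the subgroup of $H/N$ annihilated by $A_1$. Hence the general fibre of the induced map $S\to E$ consists of $d$ Albanese fibres.

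Its preimage $\Phi\subset C\times C$ has $\deg K_\Phi=2\delta|H|^2$. The only nontrivial elements of $G$ with fixed points on $\Phi$ are the $\theta(1)$ involutions outside $H$. Each fixes a graph, which meets $\Phi$ in $4|H|$ points. The Riemann–Hurwitz formula gives
$$2\delta|H|^2=2|H|\,d(2g-2)+4|H|\,\theta(1),$$
which is (7).

By Proposition 3.1, $\psi=\sum_{\chi\notin A}(\frac12r_\chi-\varepsilon_\chi)\chi$. So (8) follows from (2), (6) and (7). The last assertion follows from (S1) and from $\psi(h)\le d<\psi(1)$ for $h\neq1$. ∎

## 4. The unmixed case

Assume that $Y_1$ is a $(-1)$-curve. Then $\ell_1$ has type $(n;b_1,\dots,b_t)$ with $\sum b_i=n$. Since $\ell_1$ fixes no nonzero vector of $V$, every irreducible summand of $V$ contributes a positive integer to (4). So *$V$ is irreducible*.

Let $\nu_j$ be the number of components of the $j$-th singular fibre of $\widehat S$. This fibre has first Betti number $2g(Y_j)$, so Noether's formula gives
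$$12-K_{\widehat S}^2=\sum_j\big(2g-2g(Y_j)+\nu_j-1\big).\tag{9}$$
Every summand is at least $2$, and the first is at least $2g$.

**Lemma 4.1.** *We have $g\le3$.*

*Proof.* If $g\ge4$, then (S2) and (9) force $g=K^2_{\widehat S}=4$ and $s=\nu_1=1$. All Albanese fibres of $\widehat S$ are then irreducible. So there are no $(-2)$-curves and $K_{\widehat S}$ is ample, contradicting (S3). ∎

We have $2g-2=(t-2)n-\sum\gcd(b_i,n)$, and $n\le4g+2$ by Wiman's bound. Hence either $t=3$ or the type is $(4;1,1,1,1)$. The solutions are listed below (compare [Pol10, Appendix A]), with ages computed from (5).

| $g$ | $n$ | $(b_i)$ | ages |
|---|---|---|---|
| 2 | 5 | $(1,1,3),(1,2,2)$ | $3/5,\ 4/5$ |
| 2 | 6 | $(1,1,4)$ | $1/2$ |
| 2 | 8 | $(1,3,4)$ | $1/2$ |
| 2 | 10 | $(1,4,5),(2,3,5)$ | $2/5,\ 4/5$ |
| 3 | 4 | $(1,1,1,1)$ | $1$ |
| 3 | 7 | $(1,1,5),(1,2,4),(1,3,3),(2,2,3)$ | $6/7,\ 1,\ 9/7,\ 10/7$ |
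| 3 | 8 | $(1,1,6),(1,2,5),(2,3,3)$ | $3/4,\ 1,\ 5/4$ |
| 3 | 9 | $(1,2,6),(1,3,5),(2,3,4)$ | $8/9,\ 7/9,\ 13/9$ |
| 3 | 12 | $(1,5,6),(1,3,8),(3,4,5)$ | $3/4,\ 2/3,\ 4/3$ |
| 3 | 14 | $(1,6,7),(2,5,7),(3,4,7)$ | $9/14,\ 13/14,\ 17/14$ |

For the automorphism groups in genus $2$ and $3$ we refer to [Br91].

**Proposition 4.2.** *If $g=2$, precisely the first five rows of Table 1 occur.*

*Proof.* If $5\mid n$, then $\operatorname{Aut}F=\mathbb Z_{10}$ and $V$ is reducible. So $u:=\ell_1$ has order $6$ or $8$, and $F$ is $y^2=x^6+1$ or $y^2=x^5-x$ respectively. On both curves all automorphisms have determinant $\pm1$ on $V$. Thus (4) gives $s=2$ and $\operatorname{age}(\ell_2)=1/2$.

• *Case $n=6$.* The group $\operatorname{Aut}F=G(24,8)$ acts on $V$ as the monomial matrices whose nonzero entries are sixth roots of unity with product $\pm1$. Here $u=\operatorname{diag}(\zeta,\zeta^2)$, with $\zeta=e^{2\pi i/6}$.

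By irreducibility $G$ contains an antidiagonal element $w$, and $u,w$ generate $\operatorname{Aut}F$. The elements of age $1/2$ are the noncentral involutions and the conjugates of $u$. So $\mathbf n=(2,6)$ or $(6^2)$. Both occur, with $\ell_2=u^3$ and $\ell_2=u$, because the commutators $[w,u^k]$ exhaust the diagonal elements of determinant $1$.

• *Case $n=8$.* Here $\operatorname{Aut}F=\mathrm{GL}_2(\mathbb F_3)$, and the elements of age $1/2$ are again the noncentral involutions and the conjugates of $u$. The subgroups properly containing $\langle u\rangle$ are $SD_{16}$ and the whole group.

In $SD_{16}$ we have $\ell_2\in u^{-1}\langle u^2\rangle$, so $\mathbf n=(8^2)$. This occurs with $\ell_2=u$, since $u^{-2}$ is a commutator.

The whole group is generated by $u$ and an involution $\sigma$ such that $u\sigma$ has order $3$, and its elements of order $3$ are commutators. So $\ell_2=\sigma$ and $\ell_2=\sigma u\sigma$ both extend to generating vectors.

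It remains to compute $K^2$. For $n=6$ the strings are $[6],[6],[2,2]$, and for $n=8$ they are $[8],[3,3],[2]$. In both cases three contractions give a relatively minimal fibre with two components, which contributes $5$ to (9). A noncentral involution gives an elliptic curve with two $(-2)$-curves, which contributes $4$. This yields the stated values. The surfaces have $p_g=1$ by (4) and are of general type by (S1). ∎

**Proposition 4.3.** *If $g=3$, precisely the last three rows of Table 1 occur.*

*Proof.* By (S1), the sum in (9) is at most $9$. If $s\ge2$, then $s=2$ and $g(Y_2)=2$. So $\ell_2$ is a free involution, which has age $1/2$. But no genus $3$ entry above has age $1/2$. Thus $s=1$, and $\ell_1=[h_2,h_1]$ has type $(4;1,1,1,1)$, $(7;1,2,4)$ or $(8;1,2,5)$.

The full automorphism groups in genus $3$ that are irreducible on $V$ are $S_4$, $S_4\times\mathbb Z_2$, the group $\mathrm{PSL}_2(\mathbb F_7)$ of the Klein quartic, and the group $\mathbb Z_4^2\rtimes S_3$ of the Fermat quartic.

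• *Case $n=4$ or $8$.* The trace of $\ell_1^*$ is $-1+2i$ or $i$, so $F$ is the Fermat quartic. Being a commutator of $2$-power order, $\ell_1$ maps trivially to $S_3$. The image of $G=\langle h_1,h_2\rangle$ in $S_3$ is therefore abelian and transitive. Hence $n=4$. The conjugates of $\ell_1$ generate $\mathbb Z_4^2$, so $G=\mathbb Z_4^2\rtimes\mathbb Z_3$.

• *Case $n=7$.* Here $F$ is the Klein quartic, and $G$ is $\mathbb Z_7\rtimes\mathbb Z_3$ or $\mathrm{PSL}_2(\mathbb F_7)$.

In both semidirect products, an element $h_1$ of order $3$ acts without fixed points on the normal subgroup. So $\ell_1=[h_2,h_1]$ for some $h_2$ in that subgroup, and $h_1,h_2$ generate. The group $\mathrm{PSL}_2(\mathbb F_7)$ is generated by $\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&-1\\-1&2\end{smallmatrix}\right)$. Their commutator has order $7$, and either it or its inverse has age $1$. So all three cases occur.

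For $n=4$ there are four strings $[4]$, and one contraction is needed. For $n=7$ the strings are $[7],[4,2],[2,4]$, and two are needed. Four components remain in both cases, so $K^2_{\widehat S}=3$. ∎

This proves (A).

## 5. The mixed case

We keep the notation of §3.2 and assume that $S$ is of general type with $p_g=1$. Let $x$ be the degree of the exceptional characters.

In type I with $x>1$, the character $\chi_0$ is the only nonlinear one with $m=2$. Hence
$$\lambda\chi_0=\chi_0\quad\text{for all }\lambda\in A.\tag{10}$$

### 5.1. The case $A\neq A^\dagger$

If $H$ acts freely on $C\times C$, the formulas for the invariants in [CF18] give
$$K_S^2=8-\tfrac12\delta\,\theta(1).\tag{11}$$

**Proposition 5.1.** *If $A\ne A^\dagger$, then either $H$ acts freely and $K_S^2>0$, or we are in rows 1–4.*

*Proof.* Put $A_0=A\cap A^\dagger$ and $k=[A:A_0]\ge2$. The group $AA^\dagger$ contains $(k-1)^2|A_0|$ essential characters, of which $(k-1)d$ are fixed by $\dagger$. In any other coset of $AA^\dagger$ in $L$, at least half of the elements are moved by $\dagger$. At most two essential characters are moved, so one of the following holds:

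- (a) $L=AA^\dagger$ and $(k,|A_0|,d)=(3,1,1)$, $(2,3,1)$ or $(2,4,2)$;
- (b) $|A|=2$ and $|L|=8$;
- (c) $L=AA^\dagger$, $k=2$ and $A_0=A_1$.

Note also that for $\lambda\in A^\dagger\setminus A$, the character $\lambda\lambda^\dagger$ is essential and has the same $r$ as $\lambda$.

• *Cases (a) and (b).* The exceptional characters are linear of type II. So $H$ is abelian, because $\psi$ is faithful, and $r_\chi=2$ for all $\chi\notin A$.

In (a) we have $N\cap\varphi(N)=1$, so $H$ acts freely. Since $\theta(1)=kd\le4$ and $\delta<2$, formula (11) gives $K_S^2>0$.

In (b) we have $|H|=8$, and $N$ has order $4$ and is not $\varphi$-stable. Either $H=\mathbb Z_2^3$ and the $\ell_j$ are the three involutions of $N$, or $H=\mathbb Z_4\times\mathbb Z_2$ and $\ell_1=\ell_2^{-1}$ generates $N$. These are rows 1 and 2.

• *Case (c) with $x=1$.* The $d$ essential linear characters are fixed by $\dagger$ and have the same $m$. So we are in type I with $d=1$, $H=\mathbb Z_2^2$ and $\mathbf n=(2^4)$. Again $H$ acts freely, and $K_S^2=6$.

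• *Case (c) with $x>1$.* Now $|L|=4d$, and exactly two of the $\ell_j$ lie outside $H'$. So $\delta\ge1$, and (3) reads
$$4d(\delta-1)+\sum_{\chi(1)>1}\chi(1)(\delta\chi(1)-r_\chi)=0.$$
In type I, (10) and its image under $\dagger$ show that $L$ fixes $\chi_0$, so $4d\mid x^2$.

Suppose first that the type is I and $x=2$. Then $d=1$ and $\chi_0\bar\chi_0=\sum_{\lambda\in L}\lambda$. Thus $\chi_0$ is faithful, $H'$ acts by $\pm1$, and $H=D_4$ or $Q_8$. Since $N$ has index $2$ and is not $\varphi$-stable, $G=D_8$ or $SD_{16}$ respectively. The condition $r_{\chi_0}=4$ gives two reflections and the central involution in the first case, and two elements of order $4$ in the second. These are rows 3 and 4.

Otherwise every term of the sum is nonnegative, hence zero. This gives $\mathbf n=(2^2)$ and $\xi(1)=4$. The $\ell_j$ lie outside $N\cap\varphi(N)=H'$, so $H$ acts freely. From $dg=\psi(1)=4+d$ and (7) we obtain $\theta(1)=|H|/2-4$.

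The $\theta(1)$ elements inverted by $\varphi$ lie in the subgroup $\{h:h\varphi(h)\in H'\}$. This subgroup has index $2$, since $\dagger$ fixes half of $L$. By (G4) it has order at most $16$. So $\theta(1)\le12$ and $K_S^2\ge2$. ∎

**In §§5.2–5.5 we assume $A=A^\dagger$ and $g\ge3$.** Then $\psi=\xi$ is faithful. We have $dg=x$ in type I and $dg=2x$ in type II, so $x>1$. Put $a=|A|$. Since $d$ counts the fixed points of an involution of $A$, the numbers $a$ and $d$ have the same parity.

### 5.2. The case $s\ge2$

**Proposition 5.2.** *If $s\ge2$, we are in rows 5–8.*

*Proof.* The characters in $L\setminus A$ are ordinary. So if $L\ne A$, then $\dagger$ fixes all of $L$ and $a=d$. Define $\delta'\le\delta$ in the same way as $\delta$, using the orders of the $\ell_j$ in $H/H'$. Then $\delta'|L|=2(|L|-a)$, and (3) becomes
$$(\delta-\delta')|L|+\sum_{\chi(1)>1}\chi(1)(\delta\chi(1)-r_\chi)=0.$$

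• *Type II, or type I with $x\ge4$.* All terms are nonnegative, hence zero. So $\delta=\delta'=1$, and $\chi(1)=r_\chi$ for all nonlinear $\chi$. Thus $dg=4$, $d=a=1$ and $|L|=2$. Summing the squares of the degrees gives $|H|\equiv2\pmod4$, which excludes $x=4$.

Therefore $H'$ is abelian of odd order and is inverted by $\ell_1$, and $G=H'\rtimes\mathbb Z_2^2$. Let $w_\pm$ be the orders of the two eigengroups of $\tau$ on $H'$. Then (7) reads $3=w_+w_--w_+-w_-$, so $w_\pm=3$. This is row 8.

• *Type I with $x=3$.* Here $d=1$ and $3\delta\le r_{\chi_0}$. If $r_{\chi_0}=3$, then $\mathbf n=(2^2)$, and (1) would make $r_{\chi_0}$ even. So $\chi_0$ is rational, $\delta\le4/3$ and $s=2$.

A real irreducible character of odd degree is afforded over $\mathbb R$. By the list of finite subgroups of $\mathrm O(3)$, the group $H$ is $A_4$, $S_4$, or the product of one of these with $\mathbb Z_2$.

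If $|L|$ is even, then $L\neq A$, so $a=1$ and $\ell_1$ generates $H/H'$. As $\delta\le4/3$, this excludes the two products. For $S_4$ the $\ell_j$ are odd, and they are transpositions because one character of degree $3$ is ordinary. This is row 7.

For $A_4$, either $\mathbf n=(2^2)$ and $d=1$ forces $G=A_4\times\mathbb Z_2$, or $\mathbf n=(3^2)$ and $\dagger$ fixes $L$, which forces $G=S_4$. These are rows 5 and 6. ∎

### 5.3. The case $s=1$. Preliminaries

Write $\ell=\ell_1=[h_2,h_1]$ and $n=n_1$. Now $N=H'$ and $A=L$. Moreover $H'/H''$ is a cyclic $\mathbb Z[H/H']$-module generated by $\ell$.

Let $k_i$ be the number of irreducible characters of degree $i$ with $r=2$. In these, the nontrivial eigenvalues of $\ell$ are mutually inverse. Equation (3) becomes
$$(n-1)a+\sum_ik_i\,i\big((n-1)i-2n\big)=\Omega,\tag{12}$$
where
$$\Omega=\begin{cases}0&\text{in type II},\\ x(4n-(n-1)x)&\text{if }r_{\chi_0}=4,\\ 2x(3n-(n-1)x)&\text{if }r_{\chi_0}=3.\end{cases}$$

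Put $\gamma=d(g-1)$. For $1\ne h\in\langle\ell\rangle$, formula (8) gives
$$c(h):=d-\xi(h)\ge\tfrac12|\mathrm{Fix}_C(h)|>0.$$
Summing $\xi(1)-\xi(h)$ over $\langle\ell\rangle$, we obtain
$$(n-1)\gamma+\sum_{h\neq1}c(h)=4n\qquad(\text{respectively }3n\text{ if }r_{\chi_0}=3).\tag{13}$$
So $\gamma\le7$, and $\gamma\le5$ if $n\ge3$.

Let $z=|C_H(\ell)|=\sum_\chi|\chi(\ell)|^2$. We have $|\mathrm{Fix}_C(\ell)|=|N_H(\langle\ell\rangle)|/n$. Unless $r_{\chi_0}=3$, all characters are real at $\ell$, so $\ell$ is conjugate to $\ell^{-1}$. Therefore
$$z\le2n\,c(\ell)\ \text{ always},\qquad z\le n\,c(\ell)\ \text{ if }n\ge3\text{, unless }r_{\chi_0}=3.\tag{14}$$

**Remark 5.3.** If $d\le2$, then $\dagger$ inverts the odd part $A_{\rm odd}$ of $A$. Hence each $A_{\rm odd}$-orbit of characters contains at most one element fixed by $\dagger$. In type I it follows that $A_{\rm odd}$ fixes every nonlinear $\chi$, so $|A_{\rm odd}|$ divides $\chi(1)^2$.

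**Remark 5.4.** Let $K$ be characteristic in $H$. Suppose that $H/K$ has a normal Sylow $p$-subgroup, that $p\nmid|K|$, and that a Sylow $p$-subgroup $P_p$ of $H$ satisfies $C_K(P_p)=1$. By the Frattini argument, $H=K\rtimes N_H(P_p)$ and $G=K\rtimes N_G(P_p)$. So we may, and do, choose $\tau$ normalizing the complement.

**Lemma 5.5.**

(i) *An irreducible representation of degree $2$ has projective image dihedral, $A_4$ or $S_4$. If $n=3$, it maps $H'$ onto $\mathbb Z_3$, and if moreover $a=2$, then $k_2\le1$.*

(ii) *An irreducible $\rho$ of degree $3$ with $\rho(\ell)$ of order $2$ is induced from a normal subgroup of index $3$, and $\rho(H')\cong\mathbb Z_2^2$.*

(iii) *Let $n=2$. Then $k_2=a/4$ if $[H,H']\ne H'$, and $k_2=0$ otherwise. If $k_3>0$, then $3\mid a$ and $k_3$ is a multiple of $a/3$, with $k_3=a/3$ when $9\nmid a$.*

(iv) *In type I with $x=6$, $r_{\chi_0}=4$ and $n\le3$, we have $4\nmid a$.*

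*Proof.* (i) Suppose that $\rho$ has projective image $A_5$. Then $\operatorname{Sym}^k\rho$ is irreducible for $k\le5$. Both $\operatorname{Sym}^5\rho$ and one of $\operatorname{Sym}^3\rho$, $\operatorname{Sym}^4\rho$ have $r\ge4$, against Proposition 3.1.

Let $n=3$. The image is not $A_4$, since then $\rho(H')=Q_8$. If it is $S_4$, rescale $\rho(h_1),\rho(h_2)$ to have determinant $1$. The traces $u,v,w$ of $h_1,h_2,h_1h_2$ are real and satisfy
$$u^2+v^2+w^2-uvw=\operatorname{tr}\rho(\ell)+2=1.$$
Two of these elements map to odd permutations, so their traces lie in $\{0,\pm\sqrt2\}$. The equation forces both to be $0$. Then $S_4$ is generated by two involutions, which is false.

So the image is dihedral and $\rho(H')\cong\mathbb Z_3$. If $a=2$, the cyclic module $H'/H''$ has at most one such quotient, whence $k_2\le1$.

(ii) Suppose that $\rho$ is primitive with projective image $\Gamma$, and apply (G3).

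- The group $\Gamma'$ is generated by involutions. This excludes $P=\mathbb Z_4$ and $P=\mathrm{SL}_2(\mathbb F_3)$.
- The groups $\mathrm{PSL}_2(\mathbb F_7)$ and $A_6$ have characters with $r=4$ in two different degrees, namely $7,8$ and $8,9$.
- Two elements of $A_5$ whose commutator has order $2$ generate $A_4$ [Pol09].
- The group $\mathbb Z_3^2\rtimes Q_8$ has a character of degree $8$ with $r=4$. It would be faithful on $H$, so $H=\Gamma$. But $\Gamma$ has no irreducible character of degree $3$.

Hence $\rho$ is monomial. The commutator $\ell$ maps trivially to $S_3$, so the image of $H$ there is $\mathbb Z_3$. The claim follows.

(iii) The characters of degree $2$ send $\ell$ to $-1$. They are therefore the nonlinear characters of $H/[H,H']$, which gives the value of $k_2$. By (ii), those of degree $3$ come from quotients of $H$ of order $4a$ of the form $\mathbb Z_2^2\rtimes(H/H')$, with action through $\mathbb Z_3$. Each such quotient has $a/3$ of them. As $H'/H''$ is a cyclic module, there is at most one quotient for each subgroup of order $3$ in $A$.

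(iv) Otherwise (G1), applied to a subgroup of order $4$ in $A$, shows that $\chi_0$ restricts to $2\eta$ on a normal subgroup of index $4$, with $\eta(1)=3$. If $n=2$, then $\ell$ has eigenvalues $1,-1,-1$ in $\eta$. So for $n\le3$ the character $\det\eta$ has odd order on $H'$, and hence has odd order, since $a\mid36$. By (G2), $\eta$ extends to $H$. All characters over $\eta$ then have degree $3$, a contradiction. ∎

### 5.4. The case $\mathbf n=(2)$

**Proposition 5.6.** *If $n=2$, we are in rows 9–17.*

*Proof.* All $r_\chi$ are even. Relations (12)–(14) become
$$a-4k_2-3k_3+5k_5+12k_6+21k_7+\dots=\Omega,\tag{15}$$
$$z=a+\sum_ik_i(i-4)^2+(x-8)^2\le4(8-\gamma).\tag{16}$$
In type I we have $\Omega=x(8-x)$ and $a\mid x^2$. In type II we have $\Omega=0$, and the term $(x-8)^2$ is absent.

We shall use twice that *$H'$ cannot have order $4p$ and contain a normal subgroup of odd prime order $p$*. Indeed, that subgroup would be central in $H'$, because its automorphism group is abelian. It would then be a direct factor, whereas $H'$ is generated by involutions.

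Since $\gamma\le7$ and $g\geq3$, we have $dg\le9$.

• *Case $dg=8$ or $9$.* Here $\gamma\ge6$, so $z\le8$. Since $\Omega\le0$, either $k_2$ or $k_3$ is positive. By Lemma 5.5(iii),
$$(a,k_2,k_3)=(3,0,1),\ (6,0,2)\ \text{or}\ (4,1,0).$$
In each case (15) gives $\Omega=0$ and $k_i=0$ for $i\ge5$. So $dg=8$ and $d\le2$.

If $a=3$ or $6$, we are in type II with $x=4$. The group $A_{\rm odd}$ acts freely on the characters of degree $4$, so $k_4=3$ by Remark 5.3. Then $H'$ has order $20$ or $12$ and has the quotient $\mathbb Z_2^2$. This is impossible.

If $a=4$, then $d=2$, $z=8$ and $|H|\equiv8\pmod{16}$. So $H=K\rtimes P$, where $K=[H,H']$ has odd order and $P=C_H(\ell)$ is $D_4$ or $Q_8$. Hence $K$ is abelian and is inverted by $\ell$. The group $P$ has one regular orbit on $\widehat K\neq1$ in type I, and none in type II.

Since $d=2$, the involution $\tau$ acts nontrivially on $H/H'$. So a Sylow $2$-subgroup of $G$ is $D_8$ if $P=D_4$, and $SD_{16}$ if $P=Q_8$. It acts faithfully on $K$.

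If $P=D_4$, then $|K|=w^2$, and each reflection fixes $w$ characters. So $(w-1)(w-3)$ characters lie in regular orbits, which gives $w=5$ or $3$. But $D_8$ does not embed in $\mathrm{GL}_2(\mathbb F_w)$, because $2$ is not a square modulo $w$. Thus $P=Q_8$. It acts freely on $\widehat K\setminus1$, so $|K|=9$. This is row 10.

• *Type II with $dg\le7$.* If $x=2$, then $d=1$, so $a$ is odd and $k_2=0$, which is absurd. Hence $x=3$, $d\le2$ and $a+k_3\le8+4d$. It follows that $a\in\{3,6,9,12\}$ and $k_3=a/3$.

So $\chi_1$ and $\chi_2$ factor through the same quotient in Lemma 5.5(iii). By faithfulness, $H=\mathbb Z_2^2\rtimes T$ with $T$ abelian. The characters of degree $3$ correspond to the characters of the kernel $Z$ of the action of $T$. Two of them are moved by $\dagger$, since $\varepsilon=-1$ requires even degree. So $|Z|=3$ or $4$.

The involution $\tau$ centralizes the $3$-part of $T$, hence also $\mathbb Z_2^2$, and it does not invert $Z$. This gives rows 11 and 12 if $|Z|=3$, and rows 13 and 14 if $|Z|=4$.

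There remains type I with $4\le x\le7$.

• *Case $x=4$.* Then $a=1$ and $\ell$ is central, which is absurd.

• *Case $x=5$ or $7$.* Here $d=1$, $k_2=k_3=0$, and $a\in\{1,x\}$ by (16). Equation (15) and Remark 5.3 give $a=x$ and $|H|=80$ or $56$, with all nonlinear characters of degree $x$. They are induced from linear characters of $H'$, so $H'$ is abelian. Thus $H=\mathbb F_{16}\rtimes\mathbb Z_5$ or $\mathbb F_8\rtimes\mathbb Z_7$.

The involution $\tau$ centralizes the complement. So it acts on the field by a scalar, which must be $1$. These are rows 15 and 9.

• *Case $x=6$.* By (16) and Lemma 5.5(iv), $a\in\{1,2,3,6\}$, so $k_2=0$. For $a=1$, equation (15) has no solution. For $a=3$ or $6$, Remark 5.3 and (15) give $k_3=a/3$, $k_6=1$ and $|H|=4a+72$. The case $a=3$ is impossible, since $|H'|=28$.

Let $a=6$. The faithful character $\chi_0$ is induced from a linear character of $H'$, so $H'\cong\mathbb Z_2^4$. This is a cyclic module over $\mathbb F_2[t]/(t^6-1)$ with no trivial quotient. Hence
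$$H'=\mathbb F_2[t]/(t^2+t+1)^2,\qquad H=H'\rtimes\langle t\rangle.$$
The involution $\tau$ centralizes $t$, so it acts on $H'$ by a unit. The twelve units permute the generators of the module $\widehat{H'}$ simply transitively. As $\chi_0\circ\varphi=\chi_0$, our unit lies in $\langle t\rangle$. So $\varphi$ is inner and $G=H\times\mathbb Z_2$. This is row 16.

Let $a=2$. Then $k_5=2$ and $|H|=88+16k_4$, so $8\nmid|H'|$. The $2$-group $H'/H''$ has trivial coinvariants under $H/H'\cong\mathbb Z_2$, so $H'$ is perfect. The restriction of $\chi_0$ to $H'$ is the sum of two characters of degree $3$, and by (G3) each has image $A_5$. Hence $H'=A_5$ and $H=S_5$. Since $S_5$ has no centre and no outer automorphisms, this is row 17. ∎

### 5.5. The case $\mathbf n=(n)$, $n\ge3$

Since $\gamma\le5$, either $d=1$, or $d=2$ and $g=3$. Equation (12) reads
$$(n-1)a-4k_2+3(n-3)k_3+8(n-2)k_4+\dots=\Omega,\tag{17}$$
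where the omitted coefficients are at least $20$.

**Proposition 5.7.** *If $n\geq3$ and $d=1$, we are in rows 18–21.*

*Proof.* Here $a$ is odd. Suppose first that $H$ has an irreducible representation $\rho$ of degree $2$. Its projective image must be $A_4$, so $3\mid a$. The twists of $\rho$ by $A$ are distinct. By Remark 5.3, $a=3$ and two of these twists are $\chi_1,\chi_2$.

Thus $H'\cong\rho(H')=Q_8$, so $H=\mathrm{SL}_2(\mathbb F_3)$ and $n=4$. The automorphism $\varphi$ is trivial on $H/H'$, hence inner. So $G=H\times\mathbb Z_2$ or $H\circ\mathbb Z_4$. In the first group the real character of degree $2$ has $\varepsilon=-1$, which is excluded. The second is row 18.

Now let $k_2=0$. Then $\Omega>0$, so we are in type I and $(r_{\chi_0},x,\Omega)$ is one of
$$(3,3,18),\quad(3,4,8),\quad(4,4,16),\quad(4,5,10),\quad(4,5,5).$$
In particular $k_i=0$ for $i\ge5$.

• *Case $a>1$.* By Remark 5.3, $x=3$ or $5$, and all nonlinear characters have degree $x$. If $x=5$, then $a=5$ and $|H|=30$. This is impossible, because a group of order $30$ has a cyclic subgroup of index $2$. So $x=3$.

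If $a=9$, then $n=3$ and $\ell$ is a scalar in $\chi_0$. Since $\varphi$ is trivial on $H/H'$, it fixes the central commutator $\ell$. This contradicts $\chi_0^\dagger=\chi_0$.

Thus $a=3$, and (17) becomes $(n-3)(k_3+1)=4$. So $(n,|H|)=(7,21)$, $(5,30)$ or $(4,48)$, and order $30$ is again impossible. All nonlinear characters are induced from linear characters of $H'$. Hence $H'$ is $\mathbb Z_7$ or $\mathbb Z[\omega]/4$, with $\mathbb Z_3$ acting by a primitive cube root of unity $\omega$.

The involution $\tau$ centralizes $\mathbb Z_3$ and acts on $H'$ by a unit $u$. As $\dagger$ fixes every nonlinear character, $-u\in\langle\omega\rangle$, so $u=-1$. These are rows 19 and 20.

• *Case $a=1$.* In a nontrivial proper quotient of $H$, all nontrivial irreducible characters would have $r=2$ and degree at least $3$. Equation (3) for that quotient would force $\ell$ to have order $2$ there, and some character to have degree $3$. This contradicts Lemma 5.5(ii), since $H$ is perfect. So $H$ is simple, with all degrees at most $5$.

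If there were no character of degree $3$, then $k_4\le1$ would give $|H|<60$. So $H=A_5$ by (G3). For $n=5$ two characters have $r=4$, hence $n=3$. Finally $\dagger$ fixes both characters of degree $3$, so $\varphi$ is inner. This is row 21. ∎

**Proposition 5.8.** *If $n\geq3$ and $d=2$, we are in rows 22–25.*

*Proof.* Here $a$ is even, $\xi(1)=6$ and $\gamma=4$.

If $r_{\chi_0}=3$, then (13) gives $n=3$ and $c(\ell)=1/2$. So $z\le3$ by (14), whereas $\operatorname{Re}\chi_0(\ell)=3/2$ gives $z>3$. Thus the $c(h)$ are positive integers with sum $4$, and $n\le5$.

If $n=4$, then $c(\ell)=1$ and $\xi(\ell)=1$. This contradicts $\xi(\ell)\equiv\xi(1)\pmod2$. If $n=5$, then $z\le5$, while (17) gives $k_2\ge5$. By Galois conjugation the characters of degree $2$ contribute $3k_2/2$ to $z$, again a contradiction.

So $n=3$, $\xi(\ell)=0$, and
$$a+\sum_ik_i\,i(i-3)=0,\qquad z=a+\sum_ik_i(i-3)^2\le6.$$
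Hence $k_2\ge a/2$ and $a\in\{2,4\}$. Using Lemma 5.5(i) when $a=2$, we get $k_2=a/2$, $z=3a/2$ and $k_i=0$ for $i\ge4$. In type I we have $a=2$ by Lemma 5.5(iv).

By Lemma 5.5(i) there is a quotient $P=H/K$ of order $3a$ with $P'\cong\mathbb Z_3$. Since $9\nmid z$, the subgroup $\langle\ell\rangle$ is a Sylow subgroup of $H$. Since $|C_P(\ell)|=z$, we have $C_K(\ell)=1$. So $H=K\rtimes P$, and $H'=K\rtimes\langle\ell\rangle$ is a Frobenius group.

The irreducible characters of $H'$ have degree at most $3$, because in type I the character $\chi_0$ splits on $H'$. So $K$ is abelian. If $a=4$, all orbits of $P$ on $\widehat K\setminus1$ have length $3$, so the centre of $P$ acts trivially.

In all cases $K$ is therefore a module over $\mathbb Z[\frac13][S_3]/(1+\ell+\ell^2)\cong M_2(\mathbb Z[\frac13])$. Consequently
$$K\cong\{(v_1,v_2,v_3)\in R^3:\ v_1+v_2+v_3=0\}$$
for an abelian group $R$ of order $w$, with $S_3$ permuting the coordinates. Exactly $(w-1)(w-2)$ elements of $\widehat K$ lie in regular $S_3$-orbits. This number is $6$ in type I and $0$ in type II.

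• *Type I.* Here $w=4$, so $R=\mathbb Z_4$ or $\mathbb Z_2^2$. Choose $\tau$ centralizing $P=S_3$. Each orbit of length $3$ in $\widehat K$ has a unique element fixed by a given transposition. Since $\dagger$ fixes the characters of degree $3$, the involution $\tau$ inverts these elements. They and their conjugates generate $\widehat K$, so $\tau$ inverts $K$. These are rows 22 and 23.

• *Type II.* Here $w=2$ and $H'=A_4$. Since $\dagger$ is trivial for $S_4$, we have $a=4$. So $H=A_4\rtimes\mathbb Z_4$ or $S_4\times\mathbb Z_2$. Then $G=A_4\rtimes U$, where $U$ acts through a transposition. As $d=2$, the group $U$ is $\mathbb Z_4\times\mathbb Z_2$ or $D_4$ respectively.

There are two involutions in $U\setminus H$. Each lifts to three involutions of $G/K$ if it inverts $\ell$, and to one otherwise. Both characters of degree $2$ are ordinary, so (6) for $G/K$ requires six involutions. Thus both invert $\ell$, and $U$ acts with kernel $\mathbb Z_4$. These are rows 24 and 25. ∎

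### 5.6. Existence

**Proposition 5.9.** *Every row of Table 2 occurs.*

*Proof.* We first give generating vectors.

- In rows 1 and 2, take the $\ell_j$ as in Proposition 5.1 and $h_1=h_2\notin N$.
- In rows 3 and 4, take $\ell_1=\ell_2$ in a conjugacy class moved by $\varphi$, and let $h_1,h_2$ generate $H$. In row 3, let $\ell_3$ be the central involution.
- In rows 5–8, take $\ell_2=\ell_1^{-1}$ as in Proposition 5.2, and complete $\ell_1$ to a generating set by commuting elements $h_1,h_2$.
- In row 17 take $h_1=(12345)$, $h_2=(13)$. In row 21 take $h_1=(123)$, $h_2=(345)$.
- In the other rows any generating pair works. Its commutator normally generates $H'$, and this forces the stated order.

The groups in the last item are easily seen to have two generators. In the least obvious case, row 23, we have $H=S_4\times_{S_3}S_4$. It is generated by $((123),(123))$ and $((14),\sigma)$, where $\sigma$ is a $4$-cycle with the same image in $S_3$ as $(14)$.

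The last column of Table 2 lists the degrees of the essential characters. In brackets are the characters singled out in the proofs above:

- $[x]$ is a character with $r=4$;
- $[3,\bar3]$ is a conjugate pair with $r=3$;
- $[x,x]$ is a pair exchanged by $\dagger$.

Outside the pairs $[x,x]$, every essential character is fixed by $\dagger$, as the descriptions of $\varphi$ above show.

In each row the equality $\sum r_\chi\chi(1)=2g(C)-2$ forces $r_\chi=2$ for all other $\chi\notin A$. The number $\theta(1)$ of involutions in $G\setminus H$ equals $d$ plus the sum of the degrees of the essential characters fixed by $\dagger$. By (6), all of these have $\varepsilon=1$.

Proposition 3.1 now gives $p_g=1$. Formula (7) gives the stated $g_{\rm alb}$, and $S$ is of general type by Proposition 3.2. Finally, $G\setminus H$ contains involutions and $H$ does not act freely on $C\times C$, so none of these actions is in [FP15] or [CF18]. ∎

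This proves (B).

## 6. Finiteness and minimal models

**Proposition 6.1.** *The mixed actions with $g=2$ form finitely many families.*

*Proof.* By [FP15], [CF18] and Proposition 5.1, we may assume that $\tau$ exists and that $A=A^\dagger$. By (8), $\xi(1)=2d$ and $\xi(\ell_1)<d$. On the other hand $\xi(1)-\xi(\ell_1)\le8$ by Proposition 3.1. So $d\le7$.

Hence $2\xi$ is a faithful rational-valued character of degree at most $28$. By a theorem of Schur [Sch05], the order of a finite group with a faithful rational-valued character is bounded in terms of its degree. So $|H|$ is bounded. Faithfulness also gives $s\le4$. There are therefore finitely many choices for $G$ and for the generating vector. ∎

This completes the proof of the Main Theorem. Some of these families lie outside the earlier lists. An example is $H=\mathbb Z_3$, $G=\mathbb Z_6$, $\mathbf n=(3^2)$.

**Proposition 6.2.** *In rows 9, 11, 12 and 15 the surface $S$ is minimal, with $K_S^2=6,5,5,4$ respectively.*

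*Proof.* In these rows $G=H\times\langle\tau\rangle$ has no element of order $4$. So every nontrivial point stabilizer is either $\{\pm1\}$ or generated by reflections. Hence $X=(C\times C)/G$ has only nodes, and $K_S$ is the pull-back of $K_X$.

The solutions of $h^2=1$ in $H$ form the subgroup $H'$. Thus the ramification divisor $R$ of $C\times C\to X$ is the pull-back of the diagonal of $E'\times E'$, where $E'=C/H'$. It follows that $R^2=0$, and that $K_{C\times C}-R$ is numerically the pull-back of a $\mathbb Q$-divisor on $E'\times E'$.

Every curve in an Albanese fibre of $X$ comes from a curve that maps onto a fibre of the sum map $E'\times E'\to E'$. Since $K_X$ is positive on the general Albanese fibre, it is positive on all these curves. So $S$ has no $(-1)$-curve.

Finally $g(C)-1=|H|/4$ and $d=1$, so (7) gives
$$K_S^2=\frac{(K_{C\times C}-R)^2}{2|H|}=\frac{8(g(C)-1)\big(g(C)-1-\theta(1)\big)}{2|H|}=g-1.\qquad∎$$

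## References

[Bl17] H. F. Blichfeldt, *Finite collineation groups*, University of Chicago Press, 1917.

[Br91] S. A. Broughton, *Classifying finite group actions on surfaces of low genus*, J. Pure Appl. Algebra 69 (1991).

[Ca00] F. Catanese, *Fibred surfaces, varieties isogenous to a product and related moduli spaces*, Amer. J. Math. 122 (2000).

[CC91] F. Catanese, C. Ciliberto, *Surfaces with $p_g=q=1$*, Sympos. Math. 32 (1991).

[CF18] N. Cancian, D. Frapporti, *On semi-isogenous mixed surfaces*, Math. Nachr. 291 (2018); arXiv:1510.09055.

[CP09] G. Carnovale, F. Polizzi, *The classification of surfaces with $p_g=q=1$ isogenous to a product of curves*, Adv. Geom. 9 (2009), 233–256.

[FG16] D. Frapporti, C. Gleissner, *On threefolds isogenous to a product of curves*, arXiv:1412.6365.

[FP15] D. Frapporti, R. Pignatelli, *Mixed quasi-étale quotients with arbitrary singularities*, Glasg. Math. J. 57 (2015); arXiv:1302.3717.

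[Is76] I. M. Isaacs, *Character theory of finite groups*, Academic Press, 1976.

[KM90] N. Kawanaka, H. Matsuyama, *A twisted version of the Frobenius–Schur indicator and multiplicity-free permutation representations*, Hokkaido Math. J. 19 (1990).

[MP10] E. Mistretta, F. Polizzi, *Standard isotrivial fibrations with $p_g=q=1$, II*, J. Pure Appl. Algebra 214 (2010); arXiv:0805.1424.

[Pig20] R. Pignatelli, *Quotients of the square of a curve by a mixed action, further quotients and Albanese morphisms*, arXiv:1708.01750.

[Pol09] F. Polizzi, *Standard isotrivial fibrations with $p_g=q=1$*, J. Algebra 321 (2009); arXiv:math/0703066.

[Pol10] F. Polizzi, *Numerical properties of isotrivial fibrations*, Geom. Dedicata 147 (2010); arXiv:0810.4195.

[Sch05] I. Schur, *Über eine Klasse von endlichen Gruppen linearer Substitutionen*, Sitzungsber. Preuss. Akad. Wiss. (1905).

[Se96] F. Serrano, *Isotrivial fibred surfaces*, Ann. Mat. Pura Appl. 171 (1996).

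[Xi87] G. Xiao, *Fibered algebraic surfaces with low slope*, Math. Ann. 276 (1987).
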